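\documentclass{amsart}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\br}{br}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Alt}{\mathfrak{A}}

\begin{document}

\title{Invariant lattices of finite group actions\\ on homotopy K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The invariant lattice of a finite symplectic group of a K3 surface, and its orthogonal complement, were computed by Garbagnati and Sarti for the fourteen abelian groups and by Hashimoto for all the 79 groups. We consider smooth actions on arbitrary homotopy K3 surfaces, asking only that a positive definite 3-plane in cohomology be fixed. We prove that the invariant lattice is still the holomorphic one for exactly 73 of the 79 groups: the non-abelian groups and the 2-groups. For 72 of them the whole action on cohomology is the holomorphic one. The same holds for every finite group which is non-solvable or has no non-trivial quotient of odd order.
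\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ of automorphisms of a K3 surface $X$ is symplectic if it fixes the holomorphic 2-form. It determines two lattices, the invariant lattice $H^2(X,\Z)^G$ and its orthogonal complement $\Omega_G$. Nikulin \cite{Ni1} found the fourteen abelian groups which occur, and Garbagnati and Sarti \cite[Proposition 6.1]{GS} computed the two lattices for each of them. Without the commutativity assumption there are 79 non-trivial groups \cite{Mu}, \cite{Xi}, which we call \emph{Mukai groups}. Hashimoto \cite{Ha} extended the computation to all of them.

A symplectic group fixes a positive definite 3-plane in $H^2(X,\R)$ pointwise. This condition makes sense for a smooth action on any homotopy K3 surface $M$, and we call such actions \emph{cohomologically symplectic}. In this paper we find the groups for which it forces the lattices of \cite{GS} and \cite{Ha}. We make no assumption on the smooth structure of $M$ or on the fixed points. The exceptions are the six abelian Mukai groups which are not 2-groups:
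\begin{equation}\label{six}
\Z/3\Z,\quad \Z/5\Z,\quad \Z/7\Z,\quad \Z/6\Z,\quad \Z/2\Z\times\Z/6\Z,\quad (\Z/3\Z)^2.
\end{equation}
Put $F_{21}=\Z/7\Z\rtimes\Z/3\Z$. The next table is the content of our main result, Theorem \ref{main}. It says whether, for \emph{every} cohomologically symplectic action, the invariant lattice and the action on $H^2(M,\Z)$ are those of a symplectic action on a K3 surface.
$$
\begin{array}{l|c|c|l}
G&\text{number}&\text{invariant lattice}&\text{action on }H^2(M,\Z)\\
\hline
\text{non-abelian},\ \neq F_{21}&64&\text{yes}&\text{yes}\\
\text{abelian 2-group}&8&\text{yes}&\text{yes}\\
F_{21}&1&\text{yes}&\text{yes, unless }\Omega_G\simeq A_6(-1)^3\\
\text{in the list \eqref{six}}&6&\text{no}&\text{no}
\end{array}
$$
We do not know whether the alternative for $F_{21}$ occurs. For the groups \eqref{six} we show that the invariant lattice is again the one of \cite{GS} as soon as the local actions lie in $SU(2)$.

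It is not necessary to know in advance that $G$ is a Mukai group. For any finite $G$ acting cohomologically symplectically, the subgroup generated by the elements of 2-power order acts on cohomology as a symplectic group, and so does $G$ itself if it is non-solvable (Theorem \ref{structure}).

The closest earlier results concern prime order or actions with extra structure. Bryan \cite{Br} described the smooth involutions of homotopy K3 surfaces. Farb and Looijenga \cite[Theorem 1.12]{FL} proved that a cohomologically symplectic involution of the K3 manifold acts on cohomology as a Nikulin involution, and they obtained partial results for odd primes. From them we take the idea of comparing $G$ with the stabilizer of a Weyl chamber \cite[Section 1.4]{FL}, and the joint use of the signature formula, of the results of Edmonds \cite{Ed} and of the adjunction inequality. Chen and Kwasik \cite{CK} studied groups of symplectomorphisms of homotopy K3 surfaces. When $c_1=0$, they showed that the cohomologically symplectic ones are Mukai groups with the usual fixed points. Baraglia \cite{Ba} treats actions of odd prime order which preserve an almost complex structure with $c_1=0$.

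Our main work is on the elements of odd order which act on cohomology as products of reflections. These do occur on homotopy K3 surfaces, and we show that they can hardly interact with the rest of the group.

The plan is the following. Section \ref{basic} collects the results we use. Sections \ref{roots} and \ref{primepower} show that such elements are the only obstruction, and Section \ref{weyl} studies them. Section \ref{other} deals with $F_{21}$ and with the groups \eqref{six}. In Section \ref{examples} we construct the counterexamples from the elliptic fibrations of \cite{GS}, and Section \ref{summary} concludes.

\section{Basic results}\label{basic}

A \emph{homotopy K3 surface} is a closed, simply connected, oriented, smooth 4-manifold $M$ such that $\Lambda:=H^2(M,\Z)$ is isometric to $U^3\oplus E_8(-1)^2$. Let $G$ be a finite group acting smoothly and faithfully on $M$. It preserves the orientation, since the signature is not zero. We do not assume that it acts faithfully on $\Lambda$.

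For a subgroup or an element $H$ of $G$ we put $\Omega_H=(\Lambda^H)^\perp$. We denote by $A_H$ the discriminant group of $\Lambda^H$, which is canonically isomorphic to that of $\Omega_H$. For $g\in G$, $F_g$ is the fixed locus and $\tr(g)$ is the trace on $\Lambda$. A \emph{root} is a vector of square $-2$, and a \emph{2-element} is an element of 2-power order.

\begin{defi}
The action is \textbf{cohomologically symplectic} if $\Omega_G$ is negative definite or zero. It is \textbf{standard} if $\Lambda$ is equivariantly isometric to $H^2(X,\Z)$ for a faithful symplectic action of $G$ on a K3 surface $X$. A fixed point of $g\neq1$ is \textbf{of type} $SU(2)$ if the rotation angles of $g$ there are $(\alpha,-\alpha)$.
\end{defi}

The last condition says that $dg$ lies in the normal subgroup $SU(2)\subset SO(4)$ which acts trivially on the self-dual 2-forms. Unless we say otherwise, \emph{all actions are cohomologically symplectic}. In particular $\rank\Omega_G\leq19$.

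\begin{theorem}[\cite{Ni1}, cf. {\cite[Proposition 2.6]{Ha}}]\label{nikulin}
A finite subgroup $H\subset O(\Lambda)$ is induced by a symplectic action on a K3 surface if and only if $\Omega_H$ is negative definite and contains no roots.
\end{theorem}

We need the following facts on symplectic groups \cite{Ni1}, \cite{Mu}, \cite{Xi}.
\begin{itemize}
\item A symplectic automorphism $g\neq 1$ of finite order has order $2,3,\ldots,8$, and respectively $8,6,4,4,2,3,2$ fixed points. For the orders $3,5,7$ the rank of $\Omega_g$ is $12,16,18$.
\item The Mukai groups of odd order are $\Z/3\Z$, $\Z/5\Z$, $\Z/7\Z$, $(\Z/3\Z)^2$ and $F_{21}$. The abelian ones are eight 2-groups and the groups \eqref{six}.
\item The non-solvable Mukai groups are $\Alt_5$, $\mathfrak S_5$, $\Alt_6$, $M_{20}$ and $L_2(7)$. The first four contain $\Alt_5$. The invariant lattices of $\Alt_5$ and $L_2(7)$ have signature $(3,1)$ and $(3,0)$.
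\end{itemize}

Let $u(2^k)$ and $v(2^k)$ be the 2-parts of the discriminant forms of $U(2^k)$ and $A_2(2^k)$. The next statement is a special case of \cite[Theorem 1.13.2]{Ni2} (cf. \cite[Theorem 1.7]{Ha}), combined with Milgram's formula, which determines the $p$-part of the form from the remaining data.

\begin{lemma}\label{unique}
Let $L$ be an even indefinite lattice of rank at least $3$. Suppose that the odd part of its discriminant group is $(\Z/p\Z)^a$, with $p$ prime and $a\geq2$, and that the 2-part $q_2$ of its discriminant form is trivial or has a summand $u(2^k)$ or $v(2^k)$. Then $L$ is determined by its signature, $p$, $a$ and $q_2$.
\end{lemma}

Gauge theory enters only through the following two statements.
\begin{itemize}
\item A cohomologically symplectic involution has exactly eight fixed points \cite[Theorem 1.8]{Br}.
\item A connected oriented surface $\Sigma\subset M$ of genus $\gamma$ satisfies
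\begin{equation}\label{adj}
\Sigma^2\leq\max(0,2\gamma-2).
\end{equation}
This is the adjunction inequality \cite[Theorem 2.4.8]{GoSt}. It applies because the Seiberg--Witten invariant of the spin structure of $M$ is odd \cite{MS}.
\end{itemize}

So an element of even order has finitely many fixed points. For $g\neq1$ of odd order, $F_g$ consists of isolated points and orientable surfaces. The Lefschetz formula gives $\chi(F_g)=2+\tr(g)$, and the $g$-signature is $3-(\tr(g)-3)=8-\chi(F_g)$. Hence the $G$-signature theorem \cite{AS} reads, for $g\neq 1$,
\begin{equation}\label{eight}
\sum_x\Big(1-\cot\frac{\alpha_x}{2}\cot\frac{\beta_x}{2}\Big)+\sum_\Sigma\Big(\chi(\Sigma)+\frac{\Sigma^2}{\sin^2(\theta_\Sigma/2)}\Big)=8.
\end{equation}
Here $x$ runs over the isolated fixed points, with angles $(\alpha_x,\beta_x)$, and $\Sigma$ over the fixed surfaces, with normal angle $\theta_\Sigma$. In particular $F_g$ is not empty.

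Let now $g$ have prime order $p$. The module $\Lambda\otimes\Z_p$ is a sum of $t$ trivial, $c$ cyclotomic and $r$ regular summands. By \cite[Proposition 2.4]{Ed} the Betti numbers modulo $p$ of $F_g$ satisfy
\begin{equation}\label{edmonds}
b_0(F_g)+b_2(F_g)=t+2,\qquad b_1(F_g)=c.
\end{equation}
So $c$ is even, and $\rank\Lambda^g=t+r$, $\rank\Omega_g=(p-1)(r+c)$. Put $N_g=1+g+\cdots+g^{p-1}$ and $T_g=\Lambda^g/N_g\Lambda\simeq\F_p^t$. Since $\Lambda$ is unimodular, $N_g\Lambda=p(\Lambda^g)^\vee$, and we get an exact sequence
\begin{equation}\label{seq}
0\to A_g\to\Lambda^g/p\Lambda^g\to T_g\to0 .
\end{equation}
Thus $A_g\simeq\F_p^r$, and $t$ is the rank of the bilinear form of $\Lambda^g$ modulo $p$.

\section{Roots and finite group actions}\label{roots}

The roots of $\Omega_G$ form a finite root system $R_G$, possibly empty. Let $W_G\subset O(\Lambda)$ be its Weyl group. Fix a basis of $R_G$ and let $\rho$ be the sum of the positive roots. Every $g\in G$ acts on $\Lambda$ in a unique way as $w\bar g$, where $w\in W_G$ and $\bar g$ preserves the basis. The map $g\mapsto\bar g$ is a homomorphism. We denote its image by $\bar G$ and its kernel by $O_G$.

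\begin{defi}
An element $g$ is \textbf{of Weyl type} if it acts on $\Lambda$ as an element of $W_{\langle g\rangle}$. This includes the elements acting trivially on $\Lambda$. An element or a subgroup $H$ is \textbf{rootless} if $R_H=\emptyset$.
\end{defi}

\begin{lemma}\label{bar}
{\rm i)} The group $\bar G$ is induced by a symplectic action on a K3 surface, and $\Lambda^G\subset\Lambda^{\bar G}$. If these two lattices have the same rank, then $G$ is rootless.

{\rm ii)} $O_G$ is the set of the elements of Weyl type. For such an element $g$, the roots $R_g$ span $\Omega_g\otimes\Q$.

{\rm iii)} A rootless subgroup $H$ preserves a basis of every finite $H$-stable root system in $\Lambda$.
\end{lemma}

\begin{proof}
i) The group $\bar G$ fixes $\Lambda^G$ and $\rho$. So $\Omega_{\bar G}\subset\Omega_G\cap\rho^\perp$ contains no roots, and Theorem \ref{nikulin} applies. If the ranks agree, then $\rho=0$.

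ii) An element of a Weyl group is a product of reflections in roots orthogonal to its fixed space \cite[Theorem 1.12]{Hu}.

iii) A general vector of $\Lambda^H\otimes\R$ is orthogonal to no root, so it defines an $H$-stable chamber.
\end{proof}

\begin{lemma}\label{local}
If all the elements of prime power order of $G$ are rootless, then $G$ is rootless.
\end{lemma}

\begin{proof}
Suppose that $R'$ is an irreducible component of $R_G$. Let $H$ be its stabilizer and $H'$ the image of $H$ in $\mathrm{Aut}(R')$. An element of prime order of $H'$ lifts to an element of prime power order of $H$. It therefore preserves some basis of $R'$, and so it is not in the Weyl group of $R'$. Hence $H'$ embeds in the automorphism group of the Dynkin diagram.

If $|H'|\leq3$, then $H'$ fixes the sum of the positive roots for some basis. Otherwise $R'=D_4$ and $H'=\mathfrak S_3$. The elements of order $1,2,3$ then have trace $4,2,1$, so the fixed space has dimension $(4+6+2)/6=2$. In both cases $H$ fixes a vector $v\neq0$ in the span of $R'$. The vectors $gv$, for $g\in G/H$, are mutually orthogonal. Their sum is a non-zero invariant vector of $\Omega_G\otimes\Q$, which is absurd.
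\end{proof}

\section{Elements of prime power order}\label{primepower}

In this section $\bar g$ is defined with respect to the group $\langle g\rangle$.

\begin{prop}\label{two}
A 2-element $g\neq1$ is rootless and is not of Weyl type. It has order $2$, $4$ or $8$, and respectively $8$, $4$ or $2$ fixed points, all of type $SU(2)$.
\end{prop}

\begin{proof}
Let $\tau$ be an involution. It has eight fixed points, so $\rank\Omega_\tau=8$ and $c=0$. The latter means that $\Omega_\tau=(1-\tau)\Lambda$. A class $x\in\Lambda$ is represented by a surface $\Sigma$ which avoids $F_\tau$ and is transverse to $\tau\Sigma$. As $\tau$ acts freely on $\Sigma\cap\tau\Sigma$, the number $x\cdot\tau x$ is even. So $(x-\tau x)^2\equiv0\bmod4$ and $\tau$ is rootless. Since $\Omega_\tau\neq0$, it is not of Weyl type.

It follows that $\bar g$ has the same order as $g$, which is then at most $8$. For order $4$, a fixed point contributes $2$ to \eqref{eight} if it is of type $SU(2)$, and $0$ otherwise. For order $8$ it contributes $4\pm2\sqrt2$ if it is of type $SU(2)$, and one of $0$, $2$, $-2\pm2\sqrt2$ otherwise. So there are at least four, respectively two, fixed points.

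Hence $\tr(g^j)\geq\tr(\bar g^j)$ for all $j$, which gives $\rank\Lambda^g\geq\rank\Lambda^{\bar g}$. By Lemma \ref{bar}, $g$ is rootless and acts as $\bar g$. So the number of fixed points is as stated, and then \eqref{eight} forces their type.
\end{proof}

\begin{lemma}\label{three}
If $g$ has order $3$ and $t\leq4$, then $F_g$ consists of six points of type $SU(2)$, and $\rank\Omega_g=12$.
\end{lemma}

\begin{proof}
Multiply \eqref{eight} by $3$. A point of type $SU(2)$ contributes $4$, any other isolated point contributes $2$, and a surface contributes $3\chi(\Sigma)+4\Sigma^2$. By \eqref{adj} the last number is at most $6$ for a sphere, and at most $2\gamma-2$ for genus $\gamma\geq1$. Let $s$ be the number of surfaces of positive genus. Then \eqref{edmonds} gives
$$24\leq4(t+2-2s)+c-2s.$$
If $s\geq1$, then $c\geq10$ and $\rank\Omega_g\geq20$, which is impossible. So $s=c=0$, $t=4$ and equality holds. This happens only for six points of type $SU(2)$.
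\end{proof}

For an odd prime $p$ the mean of $1+\cot^2(\pi j/p)$, for $1\leq j\leq p-1$, is $(p+1)/3$. Let us average \eqref{eight} over the non-trivial powers of an element of order $p$. By the Cauchy--Schwarz inequality we find that
\begin{equation}\label{mean}
\begin{array}{c}\text{an isolated point contributes at most }(p+1)/3,\\ \text{with equality if and only if it is of type }SU(2).\end{array}
\end{equation}

\begin{prop}\label{odd}
Let $g$ have odd prime order $p$ and not be of Weyl type. Then $p\leq7$, $g$ is rootless, and $F_g$ consists of $24/(p+1)$ points of type $SU(2)$.
\end{prop}

\begin{proof}
The isometry $\bar g$ has order $p$, so $p\leq7$. Let $p=3$. The form of $\Lambda^{\bar g}$ has rank $4$ modulo $3$, by \eqref{edmonds} applied to a K3 surface. Since $\Lambda^g\subset\Lambda^{\bar g}$, we get $t\leq4$, and we conclude by Lemmas \ref{three} and \ref{bar}.

For $p=5,7$ the rank of $\Omega_{\bar g}$ is the largest multiple of $p-1$ not exceeding $19$. So it equals $\rank\Omega_g$, and $g$ is rootless and acts as $\bar g$. In particular $c=0$ and $t+2=24/(p+1)$. A sphere contributes at most $2<2(p+1)/3$ to \eqref{eight}. Now \eqref{edmonds} and \eqref{mean} give the fixed locus.
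\end{proof}

\begin{prop}\label{criterion}
The normal subgroup $O_G$ has odd order. The action is standard if and only if $O_G=1$.
\end{prop}

\begin{proof}
The first claim follows from Proposition \ref{two}. A standard action is rootless and faithful on $\Lambda$, so $O_G=1$. Conversely, let $O_G=1$. Then $G\simeq\bar G$ acts faithfully on $\Lambda$ and its elements have order at most $8$. By Propositions \ref{two} and \ref{odd} and Lemma \ref{local}, $G$ is rootless. Now apply Theorem \ref{nikulin}.
\end{proof}

\section{Elements of Weyl type}\label{weyl}

We will compute the action of the normalizer of an element in two ways, on the fixed locus and on the roots.

Let $g$ have odd prime order $p$ and let $n\in G$ normalize $\Gamma=\langle g\rangle$. Then $n$ acts on the one-dimensional $\F_p$-space $\vartheta=H^2(\Gamma,\Z)$ and on
$$V_g=\big(\vartheta\otimes H^0(F_g,\F_p)\big)\oplus H^2(F_g,\F_p).$$
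The next lemma is an equivariant form of the argument in \cite{Ed}.

\begin{lemma}\label{smith}
The space $V_g$ has an $n$-stable filtration with successive quotients $\vartheta$, $T_g$, $\vartheta^{-1}$.
\end{lemma}

\begin{proof}
Consider the spectral sequence $H^i(\Gamma,H^j(M,\Z))\Rightarrow H^{i+j}_\Gamma(M,\Z)$. Since there is a fixed point, no differential enters the row $j=0$. The equivariant class of this point lifts the generator of $H^4(M,\Z)$, so no differential leaves the row $j=4$. Hence the sequence degenerates, and $H^6_\Gamma(M,\Z)$ has a filtration with quotients $\vartheta^3$, $\vartheta^2\otimes T_g$, $\vartheta$.

The groups $H^k_\Gamma(M,F_g)=H^k(M/\Gamma,F_g)$ vanish for $k>4$. Therefore $H^6_\Gamma(M,\Z)=H^6_\Gamma(F_g,\Z)$, and by the K\"unneth formula this is $\vartheta^2\otimes V_g$.
\end{proof}

Suppose that the order of $n$ is prime to $p$, and let $\br$ denote the Brauer character. Lemma \ref{smith} and \eqref{seq} give
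\begin{equation}\label{brauer}
\tr(n|\Lambda^g)=\br(n,A_g)+\br(n,V_g)-\br(n,\vartheta)-\br(n,\vartheta^{-1}).
\end{equation}
If $n$ does not commute with $g$, it preserves no eigenspace of $g$ in $\Omega_g\otimes\mathbb C$. In that case the left hand side is $\tr(n)$.

\begin{lemma}\label{components}
Let $g$ be of Weyl type and of prime order $p$. The irreducible components of $R_g$ are of type $A_{p-1}$, or $E_6$ if $p=3$, or $E_8$ if $p=3,5$. Let $Q$ be the lattice spanned by $R_g$. Then $B=\Omega_g/Q$ is a subspace of the $\F_p$-space $Q^\vee/Q$, and $A_g\simeq B^\perp/B$.
\end{lemma}

\begin{proof}
On each component $g$ is an element of odd prime order of the Weyl group, with no non-zero fixed vector. For $A_k$ this forces $k=p-1$. For $D_k$ it is impossible, because a signed permutation of odd order has a fixed vector. For $E_k$ we need that $p-1$ divides $k$ and that $p$ divides the order of the Weyl group. The rest is the usual description of an overlattice of finite index.
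\end{proof}

\begin{prop}\label{inverted}
No non-trivial element of Weyl type is inverted by a 2-element.
\end{prop}

\begin{proof}
Suppose that $ngn^{-1}=g^{-1}$, with $n$ a 2-element and $g\neq1$ of Weyl type. We can assume that $g$ has prime order $p$. Put $b=\br(n,A_g)$ and $d=\dim B$. Let $m$ be the number of isolated points of $F_g$ fixed by $n$, and $s$ the number of $n$-stable surfaces in $F_g$.

\textit{Step 1: $b\geq1+2s$.} The element $n$ acts on $\vartheta$ as $-1$. It reverses the orientation of the normal bundle of a stable surface, hence also that of the surface. So $\br(n,V_g)=-m-2s$, and \eqref{brauer} becomes
$$b=\tr(n)-2+m+2s.$$
If $n$ has order $2$, then $\tr(n)=6$ and we are done.

Let $n$ have order $4$, respectively $8$. Then $g$ acts on the set $F_{n^2}$ of eight, respectively four, points, with at most two, respectively one, non-trivial orbits. Since $n$ inverts $g$, each such orbit contains at most one point of $F_n$. But $F_n$ has four, respectively two, points. So $n$ and $g$ have a common fixed point $x$. At $x$ the element $n$ lies in the normal subgroup $SU(2)$. Hence so does $g^2=gng^{-1}n^{-1}$, and so does $g$.

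If $n$ has order $4$, this shows that $x$ is isolated in $F_g$. So $m\geq1$, and $\tr(n)=2$ gives the claim. Order $8$ cannot occur: the centralizer of $n^2\neq\pm1$ in $SU(2)$ is abelian, but it contains $n$ and $g$.

\textit{Step 2: $b\leq2d$.} As $n$ is rootless, it preserves a basis of $R_g$. On a stable component it has trace $0$, because it exchanges the conjugate eigenspaces of $g$. So it fixes no simple root of that component. The component is then $A_{p-1}$, and $n$ acts as $-1$ on its discriminant group.

This has two consequences. The components $E_6$ are even in number, and so are the components $E_8$. Moreover $\br(n,Q^\vee/Q)\leq0$. The space $Q^\vee/Q$ has a filtration with quotients $B$, $A_g$ and the dual of $B$, so $b\leq2d$. By Step 1, $d\geq1$.

\textit{Step 3: $R_g$ is of type $A_{p-1}^k$ and $d=1$.} All the roots of $\Omega_g$ lie in $Q$. Hence each vector in a non-zero class of $B$ has $|v^2|\geq4$. On the other hand, each discriminant class of $A_{p-1}$ has a representative of norm at most $(p^2-1)/4p$, and each one of $E_6$ has a representative of norm at most $4/3$. Recall also that $\rank Q\leq19$.

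For $p\geq11$ there is at most one component, so $d=0$, which is excluded. For $p=7$ and $p=5$ the bounds $12/7$ and $6/5$ force $R_g=A_6^3$ and $R_g=A_4^4$. They also show that no non-zero element of $B$ has a zero coordinate. So $d=1$.

Let $p=3$. We have $r\geq b\geq1$ and $t=22-\rank Q-r$. If $\rank Q=16$, then $r=8-c$ is even and $t\leq4$. If $\rank Q=18$, again $t\leq4$. Both contradict Lemma \ref{three}, so $\rank Q\leq14$. Hence there is no $E_8$. For $E_6^2$ and $E_6^2A_2$ every class has a representative of norm at most $10/3$, so these are excluded too. There remain $A_2^6$ and $A_2^7$, and a non-zero element of $B$ has at most one zero coordinate. In a plane contained in $B$, each coordinate would vanish on at least one of the four lines. This is impossible, so $d=1$.

\textit{Step 4: conclusion.} By Step 3, $r=k-2$ and $r+c=k$, so $c=2$. By \eqref{edmonds}, $F_g$ has exactly one component of positive genus, and this must be $n$-stable. Then Step 1 gives $b\geq3$, while Step 2 gives $b\leq2$.
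\end{proof}

\begin{lemma}\label{stable}
Let $z,h$ generate a group $(\Z/3\Z)^2$, with $z$ of Weyl type. Suppose that $F_h$ consists of six points, none fixed by $z$. Then $h$ stabilizes an irreducible component of $R_z$.
\end{lemma}

\begin{proof}
The space $V_h$ is a free $\F_3[\langle z\rangle]$-module of rank $2$. By Lemma \ref{smith}, $T_h=V'/V''$ for subspaces of dimension $5$ and $1$. The kernel of $z-1$ on $V_h$ has dimension $2$, so $\dim(z-1)V'\geq3$. Hence $z$ acts non-trivially on $T_h$.

Suppose that $h$ permutes the components of $R_z$ freely. Then every $h$-invariant vector of the lattice $Q$ spanned by $R_z$ lies in $N_hQ$. For $x\in\Lambda^h$ the vector $zx-x$ is $h$-invariant, and it lies in $Q$ because $z$ is a product of reflections in $R_z$. So $z$ acts trivially on $T_h$, a contradiction.
\end{proof}

\begin{prop}\label{commute}
Let $z\in O_G$ and $h\notin O_G$ have the same prime order $p$. Then $z$ and $h$ do not commute.
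\end{prop}

\begin{proof}
Suppose that they do. The elements $hz^j$ are not in $O_G$, so by Proposition \ref{odd} they are rootless and have isolated fixed points. In a faithful representation of $(\Z/p\Z)^2$ on $\R^4$, two distinct subgroups of order $p$ fix a plane. Hence $z$ acts freely on $F_h$. This set has $24/(p+1)$ elements, so $p=3$.

By Lemma \ref{stable}, $h$ stabilizes a component $R'$ of $R_z$, and it preserves a basis of $R'$. The diagrams $A_2$, $E_6$, $E_8$ have no automorphism of order $3$, so $h$ is the identity on $R'$. Then $R'\subset\Omega_{hz}$, a contradiction.
\end{proof}

\begin{theorem}\label{structure}
Let a finite group $G$ act cohomologically symplectically on a homotopy K3 surface, and let $E$ be the subgroup generated by its 2-elements.

{\rm i)} $G/O_G$ is trivial or a Mukai group, and $O_G$ has odd order.

{\rm ii)} $E$ centralizes $O_G$, $E\cap O_G=1$, and the action of $E$ is standard.

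{\rm iii)} The action of $G$ is standard if $G$ has no non-trivial quotient of odd order, or has no non-trivial normal subgroup of odd order, or is non-solvable.
\end{theorem}

\begin{proof}
i) This follows from Lemma \ref{bar} and Proposition \ref{criterion}.

ii) If some 2-element does not centralize $O_G$, then one of its powers $n$ induces an automorphism of order $2$ of $O_G$. For a suitable $y\in O_G$ the element $y^{-1}nyn^{-1}$ is non-trivial, and it is inverted by $n$. This contradicts Proposition \ref{inverted}. So $E$ centralizes $O_G$.

Let $p$ be an odd prime, $P$ a Sylow $p$-subgroup of $E$, and $Z=P\cap O_G$. Suppose that $Z\neq1$. The transfer $E\to P/[P,P]$ is trivial, since $E$ is generated by 2-elements. On the central subgroup $Z$ it is the power map with exponent $[E:P]$. Hence $Z\subset[P,P]$.

So $P$ is not abelian and $P/Z$ is not cyclic. By i), $P/Z\simeq(\Z/3\Z)^2$. Then $[P,P]$ is generated by one commutator, of order $3$, and $P$ is a non-abelian group of order $27$ with center $Z$. Both such groups have a non-central element of order $3$. This contradicts Proposition \ref{commute}. Hence $O_E=E\cap O_G=1$, and Proposition \ref{criterion} applies.

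iii) The first two cases follow from ii) and Proposition \ref{criterion}. Let $G$ be non-solvable. As $G/E$ has odd order, $E$ is non-solvable by the Feit--Thompson theorem. So $E$ contains a subgroup $H\simeq\Alt_5$ or $L_2(7)$, whose action is standard. Suppose that $z\in O_G$ has prime order $p$. It commutes with $H$, and $p\nmid|H|$ by Proposition \ref{commute}.

If $\Omega_z\neq0$, then $H$ fixes the sum $\rho$ of the positive roots for some basis of $R_z$. The vectors $\rho$ and $z\rho$ span a negative definite plane in $\Lambda^H$, which is impossible. So $z$ acts trivially on $\Lambda$, and $F_z$ consists of points and spheres, with $\chi(F_z)=24$. The rotation $z$ orients the spheres, and $H$ respects these orientations.

Let $a$ and $s$ be the numbers of $H$-orbits of isolated points and of spheres. For $e\in H$ we have $F_z\cap F_e=F_{ze}$, which has Euler characteristic $2+\tr(e)$. Averaging over $H$ gives
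$$a+2s=\chi(F_z/H)=2+\rank\Lambda^H.$$
This number is $6$ for $\Alt_5$ and $5$ for $L_2(7)$. By Propositions \ref{two} and \ref{odd} the stabilizer in $H$ of a point embeds in $SU(2)$. For our two groups it is then cyclic, so an orbit has at least $12$, respectively $24$, points. As $\chi(F_z)=24$, the only possibility is $H=\Alt_5$, $a=0$, $s=3$.

There are then twelve spheres. The stabilizer of each sphere $\Sigma$ has order at least $5$, so it contains an element of order $q\in\{3,5\}$. This element has two fixed points of type $SU(2)$ on $\Sigma$, where the normal weights are opposite to the tangent weights. Hence $\Sigma^2\equiv-2\bmod q$, and $\Sigma^2<0$ by \eqref{adj}. The three orbit sums are orthogonal classes of negative square in $\Lambda^H$, which has signature $(3,1)$. This is a contradiction, so $O_G=1$.
\end{proof}

\begin{prop}\label{seven}
A Mukai group with a non-standard action is $F_{21}$ or belongs to the list \eqref{six}.
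\end{prop}

\begin{proof}
This is clear if $|G|$ is odd. Otherwise $E\neq1$, $O_G\neq1$ and $E\times O_G\subset G$. All elements of $G$ have order at most $8$. So $O_G$ is a 3-group, and $E$ has no element of order $4$, $5$ or $7$. A Sylow 3-subgroup of $G$ is elementary abelian, so it equals $O_G$ by Proposition \ref{commute}. Hence $E$ is an elementary abelian 2-group, and the abelian group $E\times O_G$ is $\Z/6\Z$ or $\Z/2\Z\times\Z/6\Z$. An element of order $5$ or $7$ would centralize $O_G$ and give an element of order $15$ or $21$. So $G=E\times O_G$.
\end{proof}

\section{Other cases}\label{other}

\subsection{The group $G=F_{21}$}

\begin{prop}\label{frobenius}
For every action of $G=F_{21}$ we have
$$\Lambda^G\simeq U(7)\oplus\left[\begin{array}{cc}4&1\\1&2\end{array}\right].$$
Either the action is standard, or $\Omega_G\simeq A_6(-1)^3$.
\end{prop}

\begin{proof}
Let $g,h$ have order $7$ and $3$, with $hgh^{-1}=g^2$. The eigenvalues of $dg$ are constant along a component of $F_g$. If $h$ stabilized a component, they would be stable under squaring and under inversion, and there would be at least six of them. So $h$ permutes the components of $F_g$ freely.

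For the element $g$, \eqref{edmonds} now gives $3\mid t+2$ and $6\mid c$. Since $r+c\leq3$, we get $c=0$, $t=22-7r$, and $r=0$ or $3$.

Suppose that $r=0$, so that $g$ acts trivially on $\Lambda$. By \eqref{brauer}, $\tr(h)=1$. Hence $\chi(F_h)=3$ and $\rank\Lambda^h=8$, and $F_h$ has at most ten isolated points. The group $G$ has no fixed point, so a surface $\Sigma\subset F_h$ is disjoint from $g\Sigma$. The two are homologous, so $\Sigma^2=0$. Let $m_+$ be the number of isolated points of type $SU(2)$ and $m_-$ the number of the others. Three times \eqref{eight} reads $3\chi(F_h)+m_+-m_-=24$. So $m_+\geq15$, a contradiction.

Thus $r=3$, and $\Lambda^g$ has signature $(3,1)$ and discriminant group $(\Z/7\Z)^3$. Lemma \ref{unique} identifies it with the lattice in the statement. The lattice $\Lambda^g\cap\Omega_h$ is negative definite of even rank, hence zero, and so $\Lambda^G=\Lambda^g$. If the action is not standard, the normal subgroup $O_G$ contains $g$. Then Lemma \ref{components} gives $R_g=A_6^3$ and $B=0$.
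\end{proof}

\subsection{The abelian groups which are not 2-groups}

A group of the list \eqref{six} other than $(\Z/3\Z)^2$ has the form $\langle g\rangle\times S$, where $g$ has odd prime order $p$ and $S$ is an elementary abelian 2-group.

\begin{prop}\label{abelian}
Let $G$ belong to the list \eqref{six}, and suppose that all the fixed points of its elements of odd prime order are of type $SU(2)$. Then $\Lambda^G$ is the invariant lattice of \cite[Proposition 6.1]{GS}. If $G=(\Z/3\Z)^2$, the action is standard. In the other cases, either the action is standard or $\Omega_g\simeq A_{p-1}(-1)^{24/(p+1)}$.
\end{prop}

\begin{proof}
Let $g\in G$ have odd prime order $p$. By \eqref{mean} it has $m=24/(p+1)$ fixed points. So $c=0$, $t=m-2$ and $r=m$, as in the holomorphic case. If $g$ is of Weyl type, then $Q$ has rank $m(p-1)$ and $\dim Q^\vee/Q\geq m$. By Lemma \ref{components} this forces $\Omega_g=Q\simeq A_{p-1}(-1)^m$. By Proposition \ref{criterion} and Lemma \ref{unique} this settles the case $G=\Z/p\Z$. It also gives the last assertion.

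\textit{The case $G=\langle g\rangle\times S$ with $p=3$ and $S\neq1$.} We can assume that $\Omega_g\simeq A_2(-1)^6$. The action of $S$ is standard, so $S$ preserves a basis of $R_g$. If $\tau\in S$ stabilizes a component, it is the identity on it, since it commutes with $g$.

Let $\tau\neq1$ stabilize $k$ components, so that $3k=\tr(\tau)-\tr(g\tau)$. Each fixed point of $g\tau$ is of type $SU(2)$ and contributes $4$ to \eqref{eight}. Hence $\tr(g\tau)=0$ and $k=2$. So the lengths $\ell$ of the $S$-orbits of components are $(1,1,2,2)$ if $S=\Z/2\Z$, and $(2,2,2)$ or $(1,1,4)$ if $S=(\Z/2\Z)^2$. Over $\Z_2$ we have
$$\Lambda^S\simeq\Lambda^G\oplus\bigoplus_\ell A_2(-\ell).$$
Let $q_2$ be the 2-part of the discriminant form of $\Lambda^G$.

If $S=\Z/2\Z$, then $\Lambda^S\simeq U^3\oplus E_8(-2)$. So $q_2\oplus v(2)^2\simeq u(2)^4\simeq u(2)^2\oplus v(2)^2$. Witt cancellation over $\F_2$ gives $q_2\simeq u(2)^2$.

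If $S=(\Z/2\Z)^2$, the Gram matrix in \cite[Proposition 6.1]{GS} is that of $\Lambda^S\simeq U\oplus U(2)^2\oplus D_4(-2)$, with discriminant form $u(2)^2\oplus v(2)\oplus v(4)$. Over $\Z_2$ this lattice has no unimodular summand of rank $4$, which excludes $(1,1,4)$. So $q_2$ is a form on $(\Z/4\Z)^2$. Every element of order $4$ has square $1/2$ modulo $\Z$, since this holds for $\Lambda^S$. Hence $q_2\simeq v(4)$.

The 3-part of $A_G$ is $(A_g)^S$, whose dimension is the number of orbits. So $\Lambda^G$ has the following invariants:
$$
\begin{array}{l|c|c|c}
G&\text{signature}&q_2&\text{3-part of }A_G\\
\hline
\Z/6\Z&(3,3)&u(2)^2&(\Z/3\Z)^4\\
\Z/2\Z\times\Z/6\Z&(3,1)&v(4)&(\Z/3\Z)^3
\end{array}
$$
These are the invariants of the lattices in \cite{GS}. The first of them is $U\oplus U(6)^2$. The Gram matrix of the second is equivalent over $\Z_2$ to $\left[\begin{smallmatrix}0&-3\\-3&6\end{smallmatrix}\right]\oplus4\left[\begin{smallmatrix}6&3\\3&2\end{smallmatrix}\right]$. We conclude by Lemma \ref{unique}.

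\textit{The case $G=(\Z/3\Z)^2$.} Suppose that the action is not standard. Then $O_G=G$ by Proposition \ref{commute}. Let $z,h$ be generators. They have no common fixed point, since $G$ does not embed in $SU(2)$. By Lemma \ref{stable}, $h$ stabilizes a component $A_2$ of $R_z$. After replacing $h$ by some $hz^j$, it is the identity on this component. So there is a root $y\in\Lambda^h$ with $N_zy=0$.

We claim that $H^1(G,\Lambda)=0$. Let $P$ be the finite set of points with non-trivial stabilizer. Remove small invariant balls around them, and let $Y$ be the quotient by $G$ of what is left. Consider the exact sequence
$$H^2_G(P,\Z)\to H^3_G(M,P;\Z)\to H^3_G(M,\Z)\to H^3_G(P,\Z)=0.$$
The boundary of $Y$ consists of lens spaces. By excision and Poincar\'e duality the first map is $H_1(\partial Y)\to H_1(Y)=G$. It is surjective because the stabilizers generate $G$. So $H^3_G(M,\Z)=0$.

The group $H^4(G,\Z)$ is the space of the quadratic forms on $G$, so it is detected on the subgroups of order $3$. All of these have fixed points, so $H^4(G,\Z)$ injects into $H^4_G(M,\Z)$. Hence the differential $H^1(G,\Lambda)\to H^4(G,\Z)$ vanishes, and $H^1(G,\Lambda)$ is a subquotient of $H^3_G(M,\Z)$. This proves the claim.

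Inflation is injective in degree one, so $H^1(\langle z\rangle,\Lambda^h)=0$. Thus $y=zx-x$ for some $x\in\Lambda^h$. As in Lemma \ref{smith}, $x$ lifts to a class $\tilde x\in H^2_{\langle h\rangle}(M,\Z)$. Let $u$ generate $H^2(\langle h\rangle,\Z)$, and let $a_iu$, with $a_i\in\F_3$, be the restrictions of $\tilde x$ to the six points of $F_h$. The Euler class of each tangent space is $-u^2$. The localization formula, applied to $\tilde x$ and $\tilde x^2$, gives
$$\sum a_i=0,\qquad x^2=-\sum a_i^2\qquad\text{in }\F_3.$$
The element $z$ permutes the six points in two cycles. Let $\sigma$ and $-\sigma$ be the sums of the $a_i$ over them. On each cycle $\sum(a_{i+1}-a_i)^2=2\sigma^2$ in $\F_3$. The second formula, applied to $z\tilde x-\tilde x$, gives $y^2=-4\sigma^2\in\{0,2\}$. But $y^2=-2=1$ in $\F_3$, a contradiction.
\end{proof}

\section{Elliptic fibrations with a multiple fiber}\label{examples}

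\begin{prop}\label{counter}
Let $G$ belong to the list \eqref{six}.

{\rm i)} There is a cohomologically symplectic action of $G$ on a homotopy K3 surface such that $A_G$ is not isomorphic to the discriminant group of the holomorphic case.

{\rm ii)} If $G\neq(\Z/3\Z)^2$, there is also a non-standard action all of whose fixed points are of type $SU(2)$.
\end{prop}

\begin{proof}
Let $X$ be the elliptic K3 surface of \cite[Tables 1 and 2]{GS}, on which $G$ acts by translations by torsion sections. Its singular fibers are of type $I_n$. Let $p$ be the odd prime dividing $|G|$. Choose a smooth fiber and a section $\eta$ of order $p$ over a small disc around it.

We perform the logarithmic transformation defined by $\eta$ \cite[V.13]{BHPV}. That is, we pull the fibration over the disc back by $w\mapsto w^p$, divide by $(x,w)\mapsto(x+\eta,e^{2\pi i/p}w)$, and glue the result in by a fiberwise translation. The new surface $M$ has one multiple fiber $pf$ and canonical class $(p-1)f$. It is one of the homotopy K3 surfaces of Kodaira \cite{Ko}.

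The translations by $G$ commute with the construction, so $G$ acts on $M$. The elements of $G\cap\langle\eta\rangle$ fix the torus $f$ pointwise, and the others have no fixed point on it. Outside $f$ the fixed points are those of $X$. A torus of square zero changes neither the Lefschetz number nor the $g$-signature. So the representations of $G$ on the positive and on the negative part of $H^2(M,\R)$ are the same as for $X$. In particular the action is cohomologically symplectic.

ii) Choose $\eta\notin G$, so that all fixed points are of type $SU(2)$. An element $g$ of order $p$ is a section of height zero, so it rotates the components of some fiber $I_n$. Let $D$ be the sum of $n/p$ consecutive components. Then $N_gD=pf$, $D^2=-2$ and $D\cdot f=0$. Hence $D-f$ is a root of $\Omega_g$, and the action is not standard.

i) Let first $G=\langle g\rangle\times S$, and choose $\eta=g$. The group $S$ acts on $f$ by translations, so $V_g$ gains two trivial summands with respect to $X$. By \eqref{brauer}, $\br(\tau,A_g)$ drops by $2$ for every $\tau\in S$. Hence the dimension of $(A_g)^S$, which is the $p$-part of $A_G$, drops by $2$.

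Let finally $G=(\Z/3\Z)^2$. There are eight fibers $I_3$, each rotated by some element of $G$. The classes $C-f$, where $C$ runs over their components, span a sublattice $A_2(-1)^8$ of $\Omega_G$. It has finite index, since $\rank\Omega_G=16$. So $A_G$ is killed by $3$, while in the holomorphic case it is $(\Z/3\Z)^4\oplus\Z/9\Z$.
\end{proof}

\section{The invariant lattices of the Mukai groups}\label{summary}

\begin{theorem}\label{main}
Let $G$ be a Mukai group. Consider all the smooth, faithful, cohomologically symplectic actions of $G$ on all homotopy K3 surfaces.

{\rm i)} The invariant lattice is always that of a symplectic action on a K3 surface if and only if $G$ is non-abelian or a 2-group.

{\rm ii)} If $G$ is non-abelian and different from $F_{21}$, or if $G$ is a 2-group, every action is standard. An action of $F_{21}$ is standard or has $\Omega_G\simeq A_6(-1)^3$.

{\rm iii)} For every $G$, if all the fixed points of the elements of odd prime order are of type $SU(2)$, the invariant lattice is that of a symplectic action on a K3 surface.
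\end{theorem}

\begin{proof}
Part ii) follows from Propositions \ref{seven} and \ref{frobenius}. These also give the ``if'' part of i), since Proposition \ref{frobenius} applies in particular to the holomorphic action of $F_{21}$. The ``only if'' part is Proposition \ref{counter}. Part iii) follows from i) and Proposition \ref{abelian}.
\end{proof}

Whenever the invariant lattice is the holomorphic one, $\Omega_G$ has the rank and the discriminant form given in \cite{GS} and \cite{Ha}, because $\Lambda$ is unimodular.

\begin{rem}
Let $G$ act cohomologically symplectically and preserve a symplectic form with $c_1=0$. By \cite[Theorem 1.1]{CK}, $G$ is trivial or a Mukai group, and its fixed points are of type $SU(2)$. So Theorem \ref{main} iii) determines its invariant lattice.
\end{rem}

\begin{rem}
Let $G$ be any finite group acting smoothly and faithfully on a homotopy K3 surface, with no assumption on the cohomology. It acts on the 3-dimensional space of the self-dual harmonic forms of an invariant metric, and the kernel is cohomologically symplectic. By Theorem \ref{structure}, the only possible non-abelian composition factors of $G$ are $\Alt_5$, $\Alt_6$ and $L_2(7)$.
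\end{rem}

\begin{rem}
Two questions are not settled here. We have neither constructed nor excluded an action of $F_{21}$ with $\Omega_G\simeq A_6(-1)^3$. For the groups \eqref{six} we have not listed all the lattices which occur when the assumption of Proposition \ref{abelian} is dropped. Note also that the examples of Section \ref{examples} are properly elliptic surfaces, so they say nothing about the smooth structure of the K3 surface itself.
\end{rem}

\end{document}
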